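\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gt}{\mathbf{G}_2}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bq}{/\!\!/}

\begin{document}

\begin{center}
\textbf{Compact simply connected biquotients of dimension 8 and 9}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the compact simply connected biquotients of dimension $8$ and $9$. Those with $b_2=0$ fall into exactly $16$ and $22$ diffeomorphism types, respectively. The others are the torus quotients of an explicit finite list of manifolds. We also show that, in every dimension, all but finitely many simply connected biquotients of positive Euler characteristic are bundles whose base and fiber are smaller biquotients.
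\end{abstract}

\section{Introduction}

A biquotient is the orbit space of a free isometric action of a compact group on a compact Riemannian homogeneous space. Every biquotient can be written as $G\bq H$, where $G$ is a compact Lie group and $H$ acts effectively freely on $G$ through a homomorphism $(f_1,f_2):H\to G\times G$, by the rule $h\ast g=f_1(h)gf_2(h)^{-1}$. These manifolds are a principal source of metrics of non-negative sectional curvature, beginning with the exotic sphere of Gromoll and Meyer \cite{GM}.

DeVito \cite{De1} classified the simply connected biquotients of dimension $4$ and $5$, after Pavlov \cite{Pa} had found the diffeomorphism types in dimension $5$. He then treated dimension $6$ and $7$ in \cite{De2}. Beyond dimension $7$, the results known to us concern special families. They include biquotients with singly generated rational cohomology \cite{KZ,To} or $4$-periodic rational cohomology \cite{De3}, quotients of simple groups by groups of the same rank \cite{Es}, quotients of rank $3$ groups by $SU(2)^2$ \cite{DD}, and circle quotients of $S^{2n+1}\times S^{2n+1}$ \cite{SS}.

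Here we carry the classification to dimension $8$ and $9$, with no assumption on the groups or the cohomology. Write $W=SU(3)/SO(3)$. Our first result is

\begin{theorem}\label{ThmA}
Up to diffeomorphism, there are exactly $16$ compact simply connected biquotients of dimension $8$ with $b_2=0$, and exactly $22$ of dimension $9$. They are listed in the following table.
\begin{center}
\begin{tabular}{|c|l|}
\hline
Betti numbers of & $M$\\
\hline
$S^8$ or $\HH P^2$ & $S^8$, \ $\HH P^2$, \ $\Gt/SO(4)$\\
$S^3\times S^5$ & $SU(3)$, \ $S^3\times S^5$, \ $S(\xi\oplus\R)$, \ $S^3\times W$, \ $S(\rho\oplus\R)$\\
$S^4\times S^4$ & $\HH P^2\sharp\HH P^2$, \ $E^8_k$ for $k=0,1,2,3,4,10,20$\\
\hline
$S^9$, $S^3\times S^6$ or $(S^3)^3$ & $S^9$, \ $S^3\times S^6$, \ $(S^3)^3$\\
$S^4\times S^5$ & $E^9_k$ for $k=0,1,2,3,4,6,8,10,20$\\
 & $W_k$ for $k=0,1,2,4,8$\\
 & $T^1S^5$, \ $T^1W$, \ $S(\rho\oplus\R^2)$, \ $SU(4)/SO(4)$, \ $N$\\
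\hline
\end{tabular}
\end{center}
\end{theorem}

The manifolds $E^8_k$, $E^9_k$ and $W_k$ are the bundles over $S^4$ with fibers $S^4$, $S^5$ and $W$, structure groups $Spin(5)$, $Spin(6)$ and $SU(3)$, and clutching class $k\in\pi_3\cong\Z$. The rank $3$ vector bundles $\xi\to S^5$ and $\rho\to W$ are $SU(3)\times_{SU(2)}\R^3$ and $SU(3)\times_{SO(3)}\R^3$, formed with the irreducible representation. We write $S(\cdot)$ for a sphere bundle and $T^1$ for a unit tangent bundle. Finally, $N$ is the quotient of $SU(3)\times S^7$ by the action
$$(A,B)\ast(g,u,v)=(AgB^{-1},Au,Bv)$$
of $SU(2)^2$, where $(u,v)\in S^7\subset\C^2\oplus\C^2$. We will see that $N$ is $2$-connected and bounds no spin manifold.

When $b_2>0$ there are infinite families. Call an action on a product \emph{standard} if it is a diagonal action which is linear on each sphere factor, by left translations on each factor $W$, and by two-sided translations on each group factor. We prove

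\begin{theorem}\label{ThmB}
A compact simply connected manifold of dimension $8$ or $9$ with $b_2=r>0$ is a biquotient iff it is diffeomorphic to $X/(K\times T^r)$, where $X=X_1\times F$ and $K$ appear in the following table and the action is standard and satisfies the gcd condition of Proposition \ref{gcd}.
\begin{center}
\small
\begin{tabular}{|p{4.2cm}|c|p{4.1cm}|p{2.2cm}|}
\hline
$X_1$ & $K$ & $K$ action on $X_1$ & $F$\\
\hline
$S^9$, $S^6\times S^3$, $S^7\times S^3$, $S^5\times S^5$, $S^5\times (S^3)^2$, $(S^3)^3$, $(S^3)^4$, $Sp(2)$, $SU(3)\times S^3$ & $\{e\}$ & & point\\
\hline
$SU(3)$ & $SU(2)$ & $[a|0]$, $[2a|0]$ & $S^4$, $S^5$, $W$, $(S^3)^2$\\
\hline
$Sp(2)$ & $SU(2)$ & $[a,0|0,0]$, $[a,a|0,0]$, $[3a,a|0,0]$, $[a,a|a,0]$ & $S^3$\\
\hline
$Sp(2)$ & $SU(2)^2$ & $[a,b|0,0]$, $[a,0|b,b]$ & $S^5$, $W$, $(S^3)^2$\\
\hline
$SU(4)$ & $SU(2)^2$ & $[a,b|0,0]$, $[a,0|b,b]$, $[2a,0|b,b]$, $[a+b,a-b|0,0]$ & point\\
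\hline
$SU(3)\times S^7$ & $SU(2)^2$ & the action defining $N$ & point\\
\hline
\end{tabular}
\end{center}
\end{theorem}

Here each $SU(2)$ factor of $K$ is labeled by a letter, which also denotes the weight of its standard representation. A homomorphism to $SU(3)$ with weights $\pm x,0$ is recorded as $x$. One to $Sp(2)$ or $SU(4)$ with weights $\pm x,\pm y$ on $\C^4$ is recorded as $x,y$. The bar separates the two sides. The action of $K$ on $F$ is any of the finitely many standard ones.

As with the families in dimension $7$ in \cite{De2}, we do not decide when two torus actions in Theorem \ref{ThmB} have diffeomorphic quotients. For circle actions on $S^5\times S^5$, that question is studied in \cite{SS}.

One feature of the classification in \cite{De1} is that all effectively free actions of $T^2$ on $SU(2)^2$ but one produce bundles. Similarly, there are finitely many exceptional actions in dimension $6$ \cite{De2}. We show that this is a general phenomenon. Following \cite{De2}, call an effectively free action \emph{decomposable} if $G=G'\times G''$ with both factors nontrivial and, up to cover, $H=H'\times H''$, where $H''$ acts trivially on $G'$ and $G\bq H$ is the associated bundle over $G'\bq H'$ with fiber $G''\bq H''$.

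\begin{theorem}\label{ThmC}
Let $G$ be compact and simply connected. Up to conjugacy, only finitely many closed connected subgroups $H\subset G\times G$ with $\rk H=\rk G$ act effectively freely and indecomposably. Consequently, in each dimension, all but finitely many diffeomorphism types of compact simply connected biquotients with $\chi>0$ are bundles whose base and fiber are simply connected biquotients of positive dimension.
\end{theorem}

For simple $G$, the first assertion follows from Eschenburg's classification \cite{Es}. Our proof does not use it.

The paper is arranged as follows. Section 2 uses rational homotopy theory and a theorem of Totaro, in the manner of \cite{De2}, to reduce the problem to standard actions of $SU(2)^j\times T^r$. Section 3 classifies those actions and proves Theorem \ref{ThmB}. Section 4 identifies and distinguishes the quotients with $r=0$, proving Theorem \ref{ThmA}. Section 5 proves Theorem \ref{ThmC}.

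\section{Preliminaries and Reductions}

We call an action \emph{effectively free} if every element having a fixed point acts trivially and there are only finitely many such elements. When the group is connected, these elements are central. Two consequences of the definition will be used repeatedly.

\begin{itemize}
\item[(R1)] Suppose $H$ acts diagonally and effectively freely on $Y\times Z$, and each element has a fixed point in $Z$. Then $H$ acts effectively freely on $Y$, with the same kernel, and $(Y\times Z)/H$ is a $Z$ bundle over $Y/H$.
\item[(R2)] If $H'\times H''$ acts effectively freely on $Y$, then $H'$ acts effectively freely on $Y/H''$.
\end{itemize}

By \cite[Lemma 3.3]{To}, a simply connected biquotient can be written as $M=G\bq H$, where $G=G_1\times\cdots\times G_s$ is a product of simply connected simple groups, $H$ is connected, and $H$ acts transitively on no $G_i$. We always use such a description. After passing to a cover, $H=L\times T$ with $L$ simply connected and $T$ a torus of dimension $b_2(M)$. Then $P=G\bq L$ is a simply connected principal torus bundle over $M$. We may conjugate either side, apply an automorphism of $G$, or exchange the two sides of one $G_i$ without changing the quotients. A simple group is called \emph{large} if its rank is at least $2$.

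The \emph{type} $(\alpha;\beta)=(\alpha_1,\dots,\alpha_q;\beta_1,\dots,\beta_p)$ of a space is the pair of non-increasing lists in which $d$ occurs $\dim\pi_{2d}\otimes\Q$ and $\dim\pi_{2d-1}\otimes\Q$ times, respectively. For a compact group, $\alpha$ is empty and $\beta$ is the list $\deg G$ of degrees. The homotopy sequence of $L\to G\to P$ shows that the type of $P$ satisfies
\begin{equation}\label{deg}
\deg G+\alpha=\deg L+\beta,
\end{equation}
where $+$ is the union of lists. Each simple factor accounts for exactly one degree $2$.

We use the following facts about a closed simply connected rationally elliptic $n$-manifold; see \cite{FH} and \cite[\S 32]{FHT}. One has $p\geq q$, with equality iff $\chi>0$. Also $\beta_i\geq2\alpha_i$ for $i\le q$, each $\alpha_i$ divides a strictly larger $\beta_j$, and
$$n=2\delta+p-q,\qquad\text{where}\quad \delta=\sum_{i\leq q}(\beta_i-\alpha_i)+\sum_{j>q}(\beta_j-1).$$

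Until the end of Section 4, $M$ has dimension $8$ or $9$.

\begin{proposition}\label{types}
Either $M$ is diffeomorphic to $S^8$, $S^9$, $\C P^4$, $\HH P^2$ or $\Gt/SO(4)$, or $P$ has one of the types
\begin{gather*}
(;2,2,2),\ (;2,2,2,2),\ (;3,2),\ (;3,2,2),\ (;4,2),\ (2;4,2,2),\ (3;6,2),\\
(;3,3),\ (2;4,3),\ (2,2;4,4).
\end{gather*}
\end{proposition}

\begin{proof}
The type of $P$ is that of $M$ with the entries $\alpha_i=1$ deleted. This does not change $\delta$, so $\delta\leq4$. Each term $\beta_i-\alpha_i$ is now at least $\alpha_i\geq2$. Thus $q\leq2$, and $q=2$ gives $(2,2;4,4)$. If $q=1$, the divisibility condition and $\dim P\geq8$ leave $(4;8)$, $(2;6)$, $(3;6,2)$, $(2;4,3)$ and $(2;4,2,2)$. If $q=0$, we obtain $(;5)$ and the six listed types with $\alpha$ empty. When $p=1$, the rational cohomology of $M$ is singly generated. By \cite[Theorem A]{KZ}, the only such biquotients of dimension $8$ or $9$ are the five named above.
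\end{proof}

We assume for the rest of this section that $P$ has one of these ten types. Note that $\dim P\leq12$, and that if $2\in\beta$, then at most one entry of $\beta$ exceeds $2$.

Let $C_i$ be the cokernel of the map $\pi_\ast(L)\otimes\Q\to\pi_\ast(G_i)\otimes\Q$, which is the difference of the maps induced by the two sides. We say $G_i$ \emph{contributes} $d$ if $C_i$ is nonzero in dimension $2d-1$. Since $\pi_{\rm odd}(P)\otimes\Q$ surjects onto $\bigoplus C_i$, different factors use up different entries of $\beta$. The following is \cite[Theorem 4.8]{To}, and holds in every dimension.

\begin{theorem}[Totaro]\label{tot}
Each $G_i$ satisfies one of the following.

1. It contributes its largest degree.

2. A simple factor $L_i$ of $L$ acts on exactly one side of $G_i$, with $G_i/L_i$ equal to $SU(2k)/Sp(k)$ $(k\geq2)$, $Spin(2k)/Spin(2k-1)$ $(k\geq4)$, $Spin(7)/\Gt$, $Spin(8)/\Gt$ or $E_6/F_4$. Then $G_i$ contributes $2k-1$, $k$, $4$, $4$ or $9$, respectively.

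3. $G_i=SU(2k+1)$, a factor $SU(2k+1)$ of $L$ acts on it by $h\ast g=hgh^t$, and $G_i$ contributes $2,4,\dots,2k$.
\end{theorem}

A simple factor of $L$ which acts on an isomorphic factor $G_i$ must act on both sides, since it is not transitive. No other factor can then act on $G_i$, and the induced map on $\pi_3$ is zero. In particular, $L$ acts on each $SU(2)$ factor of $G$ trivially or by conjugation. Write $G=G'\times SU(2)^m$, where $G'$ is the product of the large factors. By (R1), $L$ acts effectively freely on $G'$. The type of $P'=G'\bq L$ is that of $P$ with $m$ entries $2$ deleted from $\beta$.

\begin{proposition}\label{twist}
Case 3 of Theorem \ref{tot} does not occur.
\end{proposition}

\begin{proof}
Call such a factor twisted, and suppose there is one. Then $2\in\beta$. A large untwisted factor contributes a degree greater than $2$, so there is at most one, say $G_0$. Form $L'\subset L$ by replacing each factor $SU(2k+1)$ which acts on a twisted factor by $SO(2k+1)$. Then $L'$ fixes a point in each twisted factor. By (R1), $G_0$ exists and $L'$ acts effectively freely on it. Because $G_0$ uses the only entry of $\beta$ greater than $2$, every twisted factor is $SU(3)$.

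Let $u$ and $v$ be the numbers of entries $2$ in $\alpha$ and $\beta$. Then $G$ has at most $v+1$ simple factors, so $L$ has at most $u+1$ by \eqref{deg}.

If $L$ is simple, then $L=SU(3)$ and $\dim G_0\leq\dim G-8=\dim P\leq12$. As $L$ acts nontrivially on $G_0$, we get $G_0=SU(3)$. This action is neither transitive nor twisted, so it is conjugation. Then $L'$ has a fixed point, a contradiction.

Otherwise $P$ has type $(2;4,2,2)$ and dimension $10$, $L$ has two simple factors, and $G$ has three. The manifold $Q=G_0\bq L'$ has dimension $10-8-3+5=4$ if one factor is twisted, and at most $10-16+10=4$ if two are. Since $Q$ is closed and simply connected, $\pi_2(Q)$ is torsion free. But $\pi_2(Q)$ is the fundamental group of the quotient of $L'$ by a finite group, which is finite and nontrivial.
\end{proof}

Call $G_i$ \emph{deficient} if the two images of a maximal torus of $L$ in $G_i$ can be conjugated, separately, into one torus of dimension less than $\rk G_i$. The subgroup of the maximal torus of $L$ on which the two homomorphisms to $G'$ agree is finite. Counting equations gives
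\begin{equation}\label{def}
\#\{\text{deficient factors of }G'\}\leq\rk G'-\rk L.
\end{equation}

\begin{proposition}\label{onefactor}
Suppose $C_i$ is one-dimensional, of degree $d=3$ or $4$. If $d=3$, then $G_i$ is deficient. Moreover, one of the following holds.

(a) $(G_i,d)$ is $(SU(3),3)$ or $(Sp(2),4)$, and no large factor of $L$ acts on $G_i$.

(b) A large factor $L_i$ acts on exactly one side of $G_i$, and no other simple factor acts on that side. If $d=3$, then $G_i/L_i=SU(4)/Sp(2)=S^5$, and any other large factor acting on $G_i$ is $Sp(2)$. If $d=4$, then $G_i/L_i=S^7$ is $SU(4)/SU(3)$, $Spin(7)/\Gt$ or $Spin(8)/Spin(7)$, and no other large factor acts on $G_i$.

(c) $d=4$, two large factors act on $G_i$, and $G_i$ is deficient.
\end{proposition}

\begin{proof}
If $d$ is the largest degree, then $G_i$ is $SU(3)$, $Sp(2)$ or $SU(4)$. A large factor acting on $SU(3)$ or $Sp(2)$ is isomorphic to it, and $G_i$ would then contribute $2$. So (a) holds for these two groups. A homomorphism $SU(2)^j\to SU(3)$ takes a maximal torus into a conjugate of $\{\diag(z,\overline z,1)\}$, so $SU(3)$ is deficient.

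If $G_i=SU(4)$ and $d=4$, then $3$ is not contributed, so a factor $SU(3)$ or $SU(4)$ acts. Its image has Dynkin index $1$ and abelian centralizer. If it acted on both sides, $G_i$ would contribute $2$. Hence it acts on one side, and is $SU(3)$.

By Theorem \ref{tot}, in all remaining cases we therefore have a one-sided factor $L_i$ for which $G_i/L_i$ is a sphere listed in (b) or is $Spin(8)/\Gt$. Its centralizer is abelian, so the product $L''$ of the other simple factors acts only on the other side.

Suppose $G_i/L_i$ is a sphere. Then $L''$ acts linearly and intransitively on it. If this representation has a zero weight, a maximal torus of $L''$ is conjugate into $L_i$, so $G_i$ is deficient. The only $6$-dimensional real representations of semisimple groups without a zero weight are the transitive ones, with image $SU(3)$ or $SO(6)$. The only large group acting nontrivially and intransitively on $S^5$ is $Sp(2)$. This settles $d=3$. A large group acting nontrivially and intransitively on $S^7$ is either $SU(3)$ in its adjoint representation, or acts irreducibly on some $\R^k$ with $5\leq k\leq7$ and trivially on the complement. In the first case $L''$ acts through $SU(3)$. In the second it preserves the complement, which has dimension $1$, $2$ or $3$. Either way there is a zero weight, and (c) holds.

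Finally, suppose $G_i/L_i=Spin(8)/\Gt$. The degree $4$ occurs twice in $G_i$ but once in $C_i$, so a factor of $L''$ with a degree $4$ acts. It is $Spin(k)$ with $5\leq k\leq7$, and by triality we may assume that it is embedded in the standard way. Then $L''$ and $\Gt$ both have a zero weight on $\R^8$, so (c) holds.
\end{proof}

We can now remove the large factors of $L$. Put $j(S^5)=0$, $j(SU(3))=j(S^7)=1$ and $j(Sp(2))=2$.

\begin{proposition}\label{blocks}
We have $M\cong X/(K\times T)$ for an effectively free standard action, where $K=SU(2)^j$ and one of the following holds.

1. $j=0$, and $X$ is $SU(3)$, $S^5\times S^3$, or a manifold in the first row of the table in Theorem \ref{ThmB}.

2. $X=X_1\times(S^3)^m$, the group $K$ acts on each $S^3$ trivially or by conjugation, and $(X_1,j,m)$ is $(SU(3),1,1)$, $(SU(3),1,2)$, $(Sp(2),1,1)$, $(Sp(2),2,2)$ or $(S^7,1,2)$.

3. $X=SU(4)$ and $j=2$.

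4. $X=X_1\times X_2$ with $X_i\in\{S^5,SU(3),S^7,Sp(2)\}$, and $j=j(X_1)+j(X_2)$.
\end{proposition}

\begin{proof}
We will divide $G$ by the large factors of $L$ and apply (R2). The one-sided subgroups which occur have finite centralizer, except for $SU(3)\subset SU(4)$, whose centralizer acts on $S^7$ by scalars. So the induced actions on the resulting spheres are linear.

If $L$ is trivial, then $\deg G=\beta$ and case 1 holds. Assume $L$ is nontrivial. Each large factor of $G$ contributes a degree greater than $2$, so $G'$ has one or two factors.

\emph{Suppose $G'$ is simple.} We claim it does not contribute $2$. If it does, $\pi_3(L)\to\pi_3(G')$ is zero, so $2\in\alpha$. Then $P'$ has type $(2;4,2)$, and $L$ is simple and acts on both sides with the same Dynkin index. By Theorem \ref{tot} and \eqref{deg}, $(G',L)$ is $(Sp(2),SU(2))$ or $(SU(4),SU(3))$. After conjugation the two sides agree on $SU(2)$ or on $SO(3)$, respectively, which is impossible. We now go through the remaining types of $P'$.

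For $(;3)$ and $(;4)$ the group $L$ is simple. For $(2;4)$ it has two factors and the same rank as $G'$. By \eqref{def}, alternative (c) of Proposition \ref{onefactor} is excluded for all three types. Alternatives (a) and (b) give case 1 or 2.

For $(3;6)$ the group $L$ is simple and has a degree $3$. Theorem \ref{tot} and \eqref{deg} leave $(\Gt,SU(3))$, $(Spin(7),SU(4))$ and $(Sp(3),SU(4))$. There is no nontrivial homomorphism for the last pair. For the other two the image is unique up to conjugacy. The two sides of a two-sided action would then differ by an automorphism of $L$, and so agree on a subgroup of positive dimension. Thus $P'=S^6$ and $X=S^6\times S^3$.

No simple group has the degree $3$ twice, which excludes $(;3,3)$. For $(2;4,3)$, Theorem \ref{tot} and \eqref{deg} give $G=SU(4)$ and $L=SU(2)^2$, which is case 3. For $(2,2;4,4)$ they give $G=Spin(8)$ and $L=\Gt\times SU(2)^2$, with $\Gt$ acting on one side. Since $Spin(8)/\Gt=S^7\times S^7$, with $Spin(8)$ acting linearly on each factor, case 4 holds.

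\emph{Suppose $G'$ has two factors.} Then $m=0$, the type is $(;3,3)$, $(2;4,3)$ or $(2,2;4,4)$, and Proposition \ref{onefactor} applies to both factors. The number of factors with $d=3$ equals $\rk G-\rk L$, so \eqref{def} excludes (c). By \eqref{deg}, the degrees of $L$ greater than $2$ are those of the groups $L_i$, taken once for each $G_i$ of kind (b).

If no $G_i$ is acted on by two large factors, it follows that the $L_i$ are distinct, that they are all the large factors of $L$, and that each acts only on its own $G_i$. Dividing by them gives case 4, with $j$ found by counting the entries $2$ in \eqref{deg}.

Otherwise $L$ has two $Sp(2)$ factors, and the degree count forces $G=SU(4)^2$ and $L=Sp(2)^2$. The map $\pi_3(L)\to\pi_3(G)$ is a rational isomorphism, so the two factors of $L$ cannot both act on both factors of $G$. We may therefore write the action as
$$(l_1,l_2,t)\ast(g_1,g_2)=(tg_1l_1^{-1},\ l_1g_2l_2^{-1}).$$
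The diffeomorphism $(g_1,g_2)\mapsto(g_1,g_1g_2)$ turns it into $(tg_1l_1^{-1},tg_2l_2^{-1})$. Hence $M$ is a linear torus quotient of $S^5\times S^5$.
\end{proof}

\section{$X/(SU(2)^j\times T^r)$}

We first classify the actions of $K=SU(2)^j$. The letters $a,b,c,d$ will also serve as coordinates on its maximal torus $(\R/\Z)^j$. Up to conjugacy and renaming letters, the homomorphisms to $SU(3)$ are $0$, $a$ and $2a$. Those to $Sp(2)$ are
$$(0,0),\quad(a,0),\quad(a,a),\quad(3a,a),\quad(a,b),$$
and those to $SU(4)$ are these together with $(2a,0)$ and $(a+b,a-b)$. The irreducible real representations of dimension at most $8$ with no zero weight are
\begin{itemize}
\item $\HH_a$, the standard $4$-dimensional representation of $SU(2)_a$;
\item $R_{ab}$, of dimension $4$, with weights $\pm a\pm b$;
\item an $8$-dimensional representation with weights $\pm a,\pm3a$;
\item $U_{ab}$, of dimension $8$, with weights $\pm a\pm b,\ \pm3a\pm b$.
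\end{itemize}
An element of the torus has a fixed point in a sphere iff some weight vanishes on it. It has a fixed point in one of the groups iff the two sides have the same eigenvalues.

For a nonempty set $S$ of letters, let $t_S$ have coordinate $1/3$ for the letters in $S$ and $0$ for the others. We say $S$ is \emph{fixing} for a manifold if $t_S$ has a fixed point there. Since $t_S$ is not central, an effectively free action has no fixing set. For a group factor, $S$ is fixing iff the two sides have the same number of recorded weights which are nonzero at $t_S$.

The actions on groups in the next proposition are known \cite{Es,DD}. We include the short proof.

\begin{proposition}\label{oneblock}
The effectively free standard actions of $SU(2)$ on $SU(3)$ and $Sp(2)$, and of $SU(2)^2$ on $Sp(2)$ and $SU(4)$, are those in the table of Theorem \ref{ThmB}. The only one of $SU(2)$ on $S^7$ is the Hopf action $\HH_a\oplus\HH_a$.
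\end{proposition}

\begin{proof}
Comparing eigenvalues shows that the listed actions are effectively free. For $j=1$, the only other action for which $\{a\}$ is not fixing is $[3a,a|a,a]$, and there $a=1/4$ has a fixed point.

For $j=2$, we record the number of nonzero weights at $t_{\{a\}}$, $t_{\{b\}}$ and $t_{\{a,b\}}$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$(0,0)$ & $(a,0)$, $(2a,0)$, $(3a,a)$ & $(a,a)$ & $(a,b)$ & $(a+b,a-b)$\\
\hline
$0,0,0$ & $1,0,1$ & $2,0,2$ & $1,1,2$ & $2,2,1$\\
\hline
\end{tabular}
\end{center}
The two sides must differ in all three places. Besides the listed actions, this leaves $[3a,a|b,b]$ and $[a,b|a+b,a-b]$. These are excluded by the elements $(1/4,1/4)$ and $(1/5,2/5)$, respectively.
\end{proof}

For $j=j(X_i)$, the quotients of $SU(3)$, $S^7$ and $Sp(2)$ obtained in this way are $S^5$, $W$ and $S^4$. A commuting standard action of a connected group descends to a standard action on the quotient. This is clear for the one-sided actions, and the centralizer $Sp(2)$ of the Hopf action acts linearly on $\HH P^1=S^4$. The action $[a,0|b,b]$ becomes the Hopf action after dividing by $SU(2)_a$. Conversely, the Hopf action, together with its centralizer, is obtained from $[a,b|0,0]$ by dividing by $SU(2)_b$.

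\begin{proposition}\label{twoblocks}
In case 4 of Proposition \ref{blocks}, one of the following holds after reordering the factors.

(i) $K=K_1\times K_2$, where $K_i=SU(2)^{j(X_i)}$ acts effectively freely on $X_i$ and $K_2$ acts trivially on $X_1$.

(ii) Possibly after replacing a factor $Sp(2)$ by its quotient $S^7$ by one factor of $K$, the action is one of the following five, all of which are free.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & $X$ & action on $X_1$ & action on $X_2$\\
\hline
1 & $SU(3)\times S^7$ & $[a|b]$ & $\HH_a\oplus\HH_b$\\
2 & $S^7\times S^7$ & $R_{ab}\oplus R_{ab}$ & $\HH_a\oplus\HH_b$\\
3 & $Sp(2)\times S^7$ & $[a,c|b,b]$ & $\HH_a\oplus\HH_b$\\
4 & $Sp(2)\times S^7$ & $[a,b|c,c]$ & $\HH_a\oplus\HH_b$\\
5 & $S^7\times Sp(2)$ & $\HH_c\oplus R_{ab}$ & $[a,b|c,0]$\\
\hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
Write $j_i=j(X_i)$. The elements of the torus with a fixed point in $X_i$ form a union of subgroups, each defined by $j_i$ equations. A subgroup for $X_1$ and one for $X_2$ have finite intersection, and $j=j_1+j_2$. So each of these subgroups has codimension exactly $j_i$. In particular, at least $j_i$ letters act on $X_i$.

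Suppose exactly $j_1$ letters act on $X_1$, which is automatic if $X_2=S^5$. The other letters form a group $K_2$ acting effectively freely on $X_2$, with quotient $F=S^4$, $S^5$ or $W$. Every element of $K_1$ has a fixed point in $F$, because its representations on $\R^5$, $\R^6$ and $\C^3$ all have a zero weight. Now (R2) and (R1) give (i).

We may thus assume that neither factor is $S^5$ and that more than $j_i$ letters act on each $X_i$. By the codimension statement, there is no zero weight on $S^7$. Also, no letter acts on both sides of $Sp(2)$, since the two sides would then share a weight. The remaining actions on groups, and the possible summands for $S^7$, have the following fixing sets.
\begin{center}
\begin{tabular}{|l|l|}
\hline
action or summand & $S$ is fixing iff\\
\hline
$[\lambda a|\mu b]$ with $\lambda,\mu\in\{1,2\}$, or $R_{ab}$ & $S$ contains both or neither of $a,b$\\
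$[a,b|c,c]$ & $S$ contains all or none of $a,b,c$\\
$[a,b|c,0]$ or $[a,b|3c,c]$ & $S\cap\{a,b,c\}$ is $\emptyset$, $\{a,c\}$ or $\{b,c\}$\\
$[a,b|c,d]$ & $|S\cap\{a,b\}|=|S\cap\{c,d\}|$\\
$\HH_a$ & $a\notin S$\\
$U_{ab}$ & $b\notin S$, or $a,b\in S$\\
\hline
\end{tabular}
\end{center}
The set of all letters is not fixing for both factors. So we may assume the action on $X_2$ is $\HH_a\oplus\HH_b$, $[a,b|c,0]$ or $[a,b|3c,c]$.

\emph{Case A: the action on $X_2$ is $\HH_a\oplus\HH_b$.} All letters act on $X_1$, and every fixing set of $X_1$ must contain both $a$ and $b$. Up to exchanging $a$ and $b$, the table leaves $[\lambda a|\mu b]$, $R_{ab}\oplus R_{ab}$, $[a,c|b,b]$ and $[a,b|c,c]$. If $\lambda=2$, the element $(1/2,0)$ has a fixed point in $X$ but acts nontrivially. Hence $\lambda=1$, and likewise $\mu=1$. We obtain actions 1 through 4.

\emph{Case B: the action on $X_2$ is $[a,b|c,0]$ or $[a,b|3c,c]$, and $c$ does not act on $X_1$.} In the first instance, dividing by $SU(2)_c$ leads to Case A, and $T$ acts linearly on the new sphere. The second has the same fixing sets as the first. So the action on $X_1$ has one of the four forms found in Case A, with $d$ in place of $c$. The element with all coordinates $1/4$ then has a fixed point in $X$, unless the action on $X_1$ is $[a|2b]$, up to symmetry. For that action, $(a,b,c)=(2/5,1/5,1/5)$ has a fixed point.

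\emph{Case C: the action on $X_2$ is $[a,b|c,0]$ or $[a,b|3c,c]$, and $c$ acts on $X_1$.} Neither $\{a,c\}$ nor $\{b,c\}$ is fixing for $X_1$, and this remains so if $d$ is added. This rules out $X_1=SU(3)$.

Suppose $X_1=Sp(2)$. Since $\{d\}$ is fixing for $X_2$, the letter $d$ acts on $X_1$. If all four letters act, then $c$ is on the side opposite to $a$ or to $b$, and that pair is fixing. If only $a,c,d$ act, say, then one of $\{a,c\}$, $\{a,c,d\}$, $\{c,d\}$ is fixing, and in the last case so is $\{b,c,d\}$. All of these are impossible.

So $X_1=S^7$. The only summands for which neither $\{a,c\}$ nor $\{b,c\}$ is fixing are $\HH_c$ and $R_{ab}$. Both occur, as $c$ and at least one other letter act. The element with all coordinates $1/4$ excludes $[a,b|3c,c]$, and we are left with action 5.

For each of the five actions, the equations for a fixed point force all coordinates to vanish, so the action is free.
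\end{proof}

It remains to say when the torus acts freely. Given a standard action of $K\times T^r$, conjugate it so that a maximal torus $U\cong(\R/\Z)^k$ acts diagonally. A \emph{selection} consists of the following characters of $U$:
\begin{itemize}
\item for each sphere factor, one weight, possibly zero, of its representation;
\item for each factor $W$, one of the three weights on $\C^3$;
\item for each factor $SU(n)$ with weights $x_i$ and $x_i'$ on the two sides, the characters $x_i-x'_{\sigma(i)}$ for one permutation $\sigma$;
\item for each factor $Sp(2)$ with weights $\pm x_i$ and $\pm x'_i$, the two characters $x_i\pm x'_{\sigma(i)}$ for one permutation and one choice of signs.
\end{itemize}
We view a selection as an integer matrix $A$ with $k$ columns, and write $g(A)$ for the gcd of its $k\times k$ minors. Let $A_\ast$ be the matrix formed from the rows of all selections together. The following extends the gcd test of \cite{De1} for circle actions on $SU(2)^2$.

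\begin{proposition}\label{gcd}
The action is effectively free iff $g(A)=g(A_\ast)\neq0$ for every selection $A$.
\end{proposition}

\begin{proof}
Every element is conjugate into $U$. An element of $SU(3)$ has a fixed point in $W$ iff it has $1$ as an eigenvalue. So the elements of $U$ having a fixed point form the union of the groups $\ker A\subset U$. Those acting trivially form their intersection $\ker A_\ast$. By the Smith normal form, $\ker A$ has order $g(A)$ if $g(A)\ne0$, and is infinite otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Each $X$ in the table is homogeneous and standard actions are isometric, so the quotients are biquotients.

Conversely, let $M$ be a biquotient with $b_2=r>0$. The space $\C P^4=S^9/T^1$ is in the table, so we may apply Proposition \ref{blocks}, and $\dim X/K\geq9$. Case 1 is the first row. Cases 2 and 3 are covered by (R1) and Proposition \ref{oneblock}, once the Hopf action is rewritten as $[a,b|0,0]$. In case 4, alternative (i) of Proposition \ref{twoblocks} gives $M\cong(X_1\times F)/(K_1\times T)$ with $F=X_2/K_2$, where we take $X_2=S^5$ if either factor is $S^5$. This is in the table. In alternative (ii), only action 1 has a quotient of dimension at least $9$, and it is the last row.
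\end{proof}

\section{$X/SU(2)^j$}

We now assume $b_2(M)=0$, so that $M=X/K$.

\begin{proposition}\label{list}
The manifolds which occur are exactly those listed in Theorem \ref{ThmA}.
\end{proposition}

\begin{proof}
Proposition \ref{types} gives $S^8$, $S^9$, $\HH P^2$ and $\Gt/SO(4)$. Case 1 of Proposition \ref{blocks} gives $SU(3)$, $S^3\times S^5$, $S^3\times S^6$ and $(S^3)^3$. In case 2 only $(SU(3),1,1)$ has dimension at most $9$. It gives $S^3\times S^5$, $S^3\times W$, $S(\xi\oplus\R)$ and $S(\rho\oplus\R)$.

Next consider the bundles from Proposition \ref{twoblocks}(i) with base $S^4$. They are associated to the principal $SU(2)^2$ bundles $Sp(2)\to S^4$ given by $[a,b|0,0]$ and $[a,0|b,b]$, through an arbitrary homomorphism to $Sp(2)=Spin(5)$, $SU(4)=Spin(6)$ or $SU(3)$. The clutching class of the principal bundle generates the kernel of $\pi_3(SU(2)^2)\to\pi_3(Sp(2))$. Up to sign it is therefore $(1,-1)$ or $(2,1)$. The homomorphisms $(a,0)$, $(a,a)$, $(2a,0)$ and $(3a,a)$ have Dynkin indices $1$, $2$, $4$ and $10$. The homomorphisms $(a,b)$ and $(a+b,a-b)$ have indices $(1,1)$ and $(2,2)$. The sign of $k$ can be changed by reflecting the base. So the clutching classes obtained are
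\begin{align*}
Sp(2)&:\ 0,1,2,3,4,10,20,\\
SU(4)&:\ 0,1,2,3,4,6,8,10,20,\\
SU(3)&:\ 0,1,2,4,8.
\end{align*}

The other bundles from (i) have fiber $S^4$ and base $S^5$ or $W$. Since $\pi_4(SO(5))=\Z/2$, the linear $S^4$ bundles over $S^5$ are $S^4\times S^5=E^9_0$ and $T^1S^5$. Over $W$ the bundle is associated to a homomorphism $SO(3)\to SO(5)$. There are three of these, the irreducible one being the isotropy representation of $W$. They give $W_0$, $S(\rho\oplus\R^2)$ and $T^1W$.

In case 3 of Proposition \ref{blocks}, the one-sided actions give $Spin(6)/Spin(4)=T^1S^5$ and $SU(4)/SO(4)$. For $[a,0|b,b]$ and $[2a,0|b,b]$, the left side lies in $SU(3)$. Now $SU(4)/SU(2)_b$ is a principal $SU(3)$ bundle over $S^7/SU(2)_b=S^4$, and its clutching class is $\pm2$ by the computation above. So these two quotients are $E^9_2$ and $W_2$.

It remains to treat the five actions in Proposition \ref{twoblocks}(ii). Action 1 defines $N$, and action 5 is Totaro's description of $\HH P^2\sharp\HH P^2$ \cite[\S2]{To}. For action 4, the diffeomorphism $(g,v)\mapsto(g,g^{-1}v)$ of $Sp(2)\times S^7$ changes the action on $S^7$ into $\HH_c\oplus\HH_c$, so we are back in (i). Dividing action 3 by $SU(2)_c$, that is, passing to the first row of $g\in Sp(2)$, gives action 2.

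For action 2 we use the argument of \cite[\S2]{To}. The action on $X_2$ has cohomogeneity one and trivial principal isotropy. The two singular isotropy groups are the factors of $K$, each of which acts on $X_1$ by a Hopf action. So the quotient consists of two copies of the Hopf disc bundle over $S^4$, glued by a linear map of $S^7$. It is therefore $\HH P^2\sharp\HH P^2$ or $\HH P^2\sharp-\HH P^2=E^8_1$.
\end{proof}

We next describe $N$. The proof identifies it with one of the two suspensions of $\HH P^2$, which were shown to be non-diffeomorphic by Duan \cite{Du}; see also \cite{CT}.

\begin{proposition}\label{N}
The manifold $N$ is $2$-connected and is not a spin boundary.
\end{proposition}

\begin{proof}
The first claim follows from the homotopy sequence, as the action is free. Identify $SU(3)/SU(2)_b$ with $S^5=\{(w,z)\}\subset\C^2\oplus\C$ using the last column. Let $\zeta\to S^5$ be the bundle whose fiber at a point is its orthogonal complement in $\C^3$. Then $N=S(\C^2\oplus\zeta)/SU(2)$. Replacing $\zeta$ by the product bundle $\C^2$ gives $(S^5\times S^7)/SU(2)=E^9_1$.

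Over $\{|z|\geq|w|\}$, projection onto $\C^2$ is an equivariant isomorphism $\zeta\cong\C^2$. Over $\{|z|\leq|w|\}$, the bundle $\zeta$ has the equivariant frame $(Jw,0)$, $(\overline zw,-|w|^2)$, where $Jw=(-\overline w_2,\overline w_1)$. Sending this frame to $Jw,w$ gives a second equivariant isomorphism. Hence both $N$ and $E_1^9$ are unions of the two pieces
$$S^1\times(D^4\times S^7)/SU(2)=S^1\times(\HH P^2\setminus\mathring D^8)\qquad\text{and}\qquad D^2\times S^7.$$
On the slice where $w$ is a positive multiple of $(1,0)$, the two isomorphisms differ by $\diag(\overline z,1)$. So the two gluings differ by a loop which generates $\pi_1(SO(8))$.

Thus $N$ and $E^9_1$ arise from surgery on $S^1\times\{pt\}\subset S^1\times\HH P^2$ with the two different framings. The traces of these surgeries are spin bordisms to $S^1\times\HH P^2$ with its two spin structures. So $N$ and $E^9_1$ represent $0$ and $\eta\cdot[\HH P^2]$ in some order, where $\eta$ is the non-bounding circle. By \cite{ABP}, multiplication by $\eta$ induces an isomorphism $\Omega^{Spin}_8\otimes\Z/2\to\Omega_9^{Spin}$. As $\HH P^2$ has odd signature, $\eta\cdot[\HH P^2]\neq0$. Since $E^9_1$ bounds a spin disc bundle, the nonzero class is that of $N$.
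\end{proof}

Two pairs in the list are not separated by characteristic classes. To handle them, recall that $W$ is a non-spin rational homology sphere with $H^2(W;\Z/2)=\Z/2$ and $H^4(W;\Z)=0$. The frame bundle $SU(3)$ of $\rho$ is simply connected, so $w_2(\rho)\neq0$. Hence $w_2(\rho)=w_2(W)$.

\begin{proposition}\label{pairs}
$T^1S^5$ is not diffeomorphic to $S^4\times S^5$, and $T^1W$ is not diffeomorphic to $S(\rho\oplus\R^2)$.
\end{proposition}

\begin{proof}
The first statement is classical \cite{JW}, but one argument proves both. Let $B$ be $S^5$ or $W$. By Haefliger \cite{Ha}, any two embeddings of a closed simply connected $5$-manifold in $\R^{10}$ are isotopic. So $B$ has a well defined normal bundle $\nu$ of rank $5$, and $S(\nu)$ embeds in $\R^{10}$. Conversely, suppose a rank $5$ bundle $\gamma\to B$ has a unit section and $S(\gamma)$ embeds in $\R^{10}$. The section then embeds $B$ with normal bundle $\gamma$, so $\gamma\cong\nu$.

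All four bundles in question have unit sections. It therefore suffices to show that, in each pair, exactly one bundle is isomorphic to $\nu$. For $S^5$, the bundle $\nu$ is trivial and $TS^5$ is not.

By obstruction theory, a stable oriented bundle over $W$ is determined by $w_2$. Thus $\nu$, $TW$ and $\rho\oplus\R^2$ are stably isomorphic. The space $SO/SO(5)$ is $4$-connected with $\pi_5=\Z/2$, so a stable class over $W$ contains at most two bundles of rank $5$. By Atiyah \cite{At}, a closed oriented $5$-manifold with two independent vector fields has $b_0+b_2+b_4$ even. This fails for $W$, so $TW\not\cong\rho\oplus\R^2$. Hence exactly one of them is $\nu$.
\end{proof}

\begin{proposition}
No two manifolds listed in Theorem \ref{ThmA} are diffeomorphic.
\end{proposition}

\begin{proof}
We need only compare manifolds with the same Betti numbers. The group $\pi_2$ separates $\HH P^2$ from $\Gt/SO(4)$.

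For a bundle over $S^4$ in the list, let $u$ be the pullback of a generator of $H^4(S^4;\Z)$. By the Serre spectral sequence, $H^4$ of the total space is torsion free and $u$ is primitive. We have $p_1(E^8_k)=\pm2ku$ and $p_1(E^9_k)=\pm2ku$. On $W_k$, the pullback of the complex rank $3$ bundle over $S^4$ is the complexification of an $SO(3)$ bundle, which therefore has $p_1=\pm ku$. The vertical tangent bundle is associated to the $5$-dimensional representation of $SO(3)$, so $p_1(W_k)=\pm(1^2+2^2)ku$. Thus $k$ is an invariant within each of the three families. The signature separates $\HH P^2\sharp\HH P^2$ from the $E^8_k$.

Now take the manifolds with the Betti numbers of $S^3\times S^5$. Only $S^3\times W$ and $S(\rho\oplus\R)$ have $\pi_2\neq0$, and only the second of these is spin. Of the other three, only $SU(3)$ has $\pi_4=0$. In $S(\xi\oplus\R)$, the Whitehead product of the fiber and the section is the image of the clutching class of $\xi$ under $J:\pi_4(SO(3))\to\pi_7(S^3)$ \cite{JW}. This image is a generator of $\pi_6(S^3)$ composed with the suspended Hopf map, which is nonzero \cite{Tod}. It stays nonzero in the total space because there is a section. In $S^3\times S^5$, all Whitehead products $\pi_3\times\pi_5\to\pi_7$ vanish.

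Finally, take the manifolds with the Betti numbers of $S^4\times S^5$. The $2$-connected ones are $E^9_k$, $T^1S^5$ and $N$. All but $N$ bound spin disc bundles, and $p_1(T^1S^5)=0$. So Propositions \ref{N} and \ref{pairs} separate them. Among the others, the $W_k$ are not spin, since their fibers are not. The manifolds $T^1W$ and $S(\rho\oplus\R^2)$ are spin because $w_2(\rho)=w_2(W)$. So is $SU(4)/SO(4)$: it is the Grassmannian of oriented $3$-planes $\gamma$ in $\R^6$, and $w_2(\gamma\otimes\gamma^\perp)=w_2(\gamma)+w_2(\gamma^\perp)=0$. From the Dynkin indices, $\pi_3(SU(4)/SO(4))=\Z/2$, while the two bundles over $W$ have $\pi_3=\Z/4$. Proposition \ref{pairs} separates those two.
\end{proof}

Together with Proposition \ref{list}, this establishes Theorem \ref{ThmA}.

\section{$G\bq H$ with $\rk H=\rk G$}

In this section the dimension is arbitrary. We use two classical results.

\begin{itemize}
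\item (Steinberg; see \cite[Theorem 5.1.4]{GP}.) If $V$ is the reflection representation of an irreducible Weyl group, then the representations $\Lambda^kV$, $0\leq k\leq\dim V$, are absolutely irreducible and pairwise inequivalent. In particular, the minors of all sizes of the matrix of $w$, including the empty minor $1$, are linearly independent functions of $w$.
\item (Rado \cite{Ra}.) Let $R_1,\dots,R_s$ be finite families of vectors and let $n_i\geq0$ be integers. One can choose $n_i$ vectors from each $R_i$, all together independent, iff $\bigcup_{i\in J}R_i$ has rank at least $\sum_{i\in J}n_i$ for every $J$.
\end{itemize}

Let $G=G_1\times\cdots\times G_s$, with $G_i$ simple of rank $r_i$. Put $r=\sum r_i$ and $r_J=\sum_{i\in J}r_i$, and fix a maximal torus $T_G=\prod T_i$. Suppose $H\subset G\times G$ is connected of rank $r$, acts effectively freely, and has a maximal torus $U\subset T_G\times T_G$.

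In integral bases of $U$ and of the $T_i$, the inclusion of $U$ is a $2r\times r$ integer matrix $\binom AB$. Let $R_i$ be the family of $2r_i$ rows belonging to $G_i$. For a set $I$ of $r$ rows, let $p_I$ be the corresponding minor. Define its \emph{weight} to be the vector $(|I\cap R_i|-r_i)_i\in\Z^s$, and call $p_I$ \emph{balanced} if its weight is zero.

\begin{proposition}\label{balanced}
The balanced minors are bounded in terms of $G$, and at least one of them is nonzero.
\end{proposition}

\begin{proof}
For $w$ in the Weyl group, consider the homomorphism $U\to T_G$ given by $(t_1,t_2)\mapsto t_1w(t_2)^{-1}$. The elements of its kernel have fixed points in $G$, so they lie in the diagonal copy of $Z(G)$. Hence
$$1\leq|\det(A-wB)|\leq|Z(G)|.$$
Expand the determinant of $A-wB=(1\ \ {-w})\binom AB$ by the Cauchy--Binet formula. Since $w=(w_1,\dots,w_s)$ is block diagonal, only balanced minors $p_I$ appear. Up to sign, their coefficients are the products of one minor of each $w_i$, and each such product occurs once. By Steinberg's theorem these coefficients are linearly independent functions of $w$. So each balanced minor is a linear combination of the numbers $\det(A-wB)$, with coefficients depending only on $G$. They cannot all vanish, as $\det(A-B)\ne0$.
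\end{proof}

It follows that $\bigcup_{i\in J}R_i$ has rank at least $r_J$ for every $J$.

\begin{proposition}\label{tight}
If $\bigcup_{i\in J}R_i$ has rank exactly $r_J$ for some proper nonempty $J$, then the action is decomposable.
\end{proposition}

\begin{proof}
Write $G=G'\times G''$ with $G'=\prod_{i\in J}G_i$. Let $H''$ be the identity component of the kernel of $H\to G'\times G'$. Up to cover, $H=H'\times H''$. The hypothesis says that $\rk H'=\rk G'$, so $\rk H''=\rk G''$. By (R1), $H''$ acts effectively freely on $G''$, and $F=G''\bq H''$ has $\chi(F)>0$. Since $H'$ is connected, the Lefschetz theorem shows that each of its elements has a fixed point in $F$. Now apply (R2) and (R1) to the action of $H'$ on $G'\times F$.
\end{proof}

\begin{proposition}\label{bounded}
If the action is indecomposable, then all minors $p_I$ are bounded in terms of $G$.
\end{proposition}

\begin{proof}
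We first show, by Hilbert's nullcone argument, that any fixed monomial in the $p_I$ of total weight zero is bounded. Let $\mathcal R$ be the algebra generated by the $p_I$, regarded as functions of a complex $2r\times r$ matrix. It is the coordinate ring of the cone over a Grassmannian. Its weight zero part $\mathcal R_0$ is the ring of invariants of a torus, so it is generated by finitely many monomials.

Suppose all balanced minors of a complex matrix vanish. By Rado's theorem, some $\bigcup_{i\in J}R_i$ has rank less than $r_J$. For every nonzero $p_I$, the entries of its weight indexed by $J$ then have negative sum. So all nonconstant monomials of weight zero vanish at this matrix.

By the Nullstellensatz, a power of each such monomial lies in the ideal of $\mathcal R$ generated by the balanced minors. Taking weight zero parts, the same holds in $\mathcal R_0$. So the quotient of $\mathcal R_0$ by the ideal of the balanced minors is finite-dimensional. As $\mathcal R_0$ is graded by degree, it is a finite module over the subalgebra generated by the balanced minors. Each monomial of weight zero therefore satisfies a monic equation whose coefficients are polynomials in the balanced minors. By Proposition \ref{balanced}, its value on $\binom AB$ is bounded.

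Now let the action be indecomposable. By Proposition \ref{tight}, $\bigcup_{i\in J}R_i$ has rank at least $r_J+1$ for every proper nonempty $J$. Rado's theorem then provides, for all $i\neq j$, a nonzero minor of weight $e_i-e_j$. Given $I$, the negative of the weight of $p_I$ is a sum of at most $r$ vectors $e_i-e_j$. So multiplying $p_I$ by at most $r$ nonzero minors gives a monomial of weight zero and degree at most $r+1$. There are finitely many such monomials, and each is bounded. Since the extra factors are nonzero integers, $p_I$ is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
The group $G\times G$ has finitely many conjugacy classes of connected semisimple subgroups. Choose representatives $L$ so that a maximal torus of $L$ and a maximal torus of its centralizer both lie in $T_G\times T_G$. Every $H$ is conjugate to a group $L\cdot U$, where $U\subset T_G\times T_G$ is a maximal torus of that group. The minors $p_I$ determine $U$. By Proposition \ref{bounded}, only finitely many $U$ come from indecomposable actions. This proves the first assertion.

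For the second, write $M^n=G\bq H$ as in Section 2. Since $\chi(M)>0$, we have $p=q$, so $\rk H=\rk G$ and $\sum\beta_i\leq2\sum(\beta_i-\alpha_i)=n$. By Theorem \ref{tot}, each simple factor of $G$ uses an entry of $\beta$ which is at least half of its largest degree. So only finitely many groups $G$ occur in dimension $n$, and each has finitely many indecomposable actions. For a decomposable action, the base and fiber have positive dimension because $H$ is transitive on no factor of $G$.
\end{proof}

\end{document}
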